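\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\parag}[1]{\paragraph{\normalfont\scshape #1.}}
\newcommand{\fin}{\hfill$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hH}{\hat{\mathcal{H}}}
\newcommand{\hO}{\hat{\Omega}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Functions with a one-dimensional singular locus:\\
a short proof of Barlet's theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $f$ be a holomorphic germ on $\C^{n+1}$ whose singular locus is a curve $S$.
Barlet proved that, on $S\setminus\{0\}$, the formal Brieskorn sheaf of degree $n$ is
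a local system of geometric $(a,b)$-modules, and that the one of degree $n+1$ has the
analytic continuation property. We give a short proof, based on Cauchy's theorem for
a scalar linear differential equation.

\bigskip

AMS Classification: 32S25, 32S40.

\tableofcontents

\section{Introduction.}

\subsection{The local study along the curve $S$.}

Let $f:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ whose singular locus
$S=\{f=0,\ df=0\}$ is a germ of curve. We assume $n\geq2$.\footnote{For $n=1$ the
theorem is immediate. Near a point of $S^*$ one has $f=x^k$ in suitable coordinates.
Then $\hH^2=0$, and $\hH^1=\C[[x]]dx$ has the basis $\varepsilon_j=x^{j-1}dx$,
$1\leq j\leq k$, with $a\varepsilon_j=(j/k)b\varepsilon_j$.}
Put $Y=f^{-1}(0)$ and $S^*=S\setminus\{0\}$, and consider the following sheaves on $Y$:
$$\hO^p=\varprojlim_k\,\Omega^p/f^k\Omega^p,\qquad
\hat K^p=\Ker\big(df\wedge:\hO^p\to\hO^{p+1}\big),\qquad
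\hH^p=\mathcal H^p(\hat K^\bullet,d).$$
For $p\geq2$, two operators act on $\hH^p$, by $a[\omega]=[f\omega]$ and
$b[d\xi]=[df\wedge\xi]$.

An \emph{$(a,b)$-module} is a free $\C[[b]]$-module $E$ of finite rank with a
$\C$-linear endomorphism $a$ such that $ab-ba=b^2$. It is \emph{geometric} if its
saturation $E^\sharp=\sum_{k\geq0}(b^{-1}a)^kE$ is of finite type over $\C[[b]]$ and
the eigenvalues of $b^{-1}a$ on $E^\sharp/bE^\sharp$ are positive rational numbers.
(In [B.07] they are only required to be rational and $>-1$.)

Our purpose is to give a simple proof of the main result of [B.07], which is
Theorem 1.1.2 there.

\begin{thm}[Barlet]\label{main}
In a sufficiently small neighbourhood of the origin:
\begin{enumerate}
\item The restriction of $\hH^n$ to $S^*$ is a local system of geometric
$(a,b)$-modules.
\item If $U\subset S^*$ is open and connected, and $V\subset U$ is open and nonempty,
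the restriction map $\Gamma(U,\hH^{n+1})\to\Gamma(V,\hH^{n+1})$ is injective.
\end{enumerate}
\end{thm}

As explained in [B.07], \S1.2, this is the statement that extends the finiteness and
duality theorems of [B.II] to all germs with a one-dimensional singular locus.

\subsection{Earlier work and idea of the proof.}

In [B.II], an auxiliary coordinate $t$ is used to present $\hH^n$ and $\hH^{n+1}$ as
the kernel and cokernel of a connection $b^{-1}\nabla$, where $\nabla$ acts on a
relative Brieskorn module $\E$. In a basis, $\nabla=b\,\partial_t+A(t,b)$. The factor
$b$ prevents a direct use of Cauchy's theorem. Barlet overcomes this in [B.07] by
proving that $\E$ is ``$b^{-1}\nabla$-finite'', that is, by constructing a lattice
stable under $b^{-1}\nabla$. The construction uses the topological triviality of $f$
along $S^*$, the holomorphic forms attached in [B.84] to the Jordan blocks of the
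monodromy, and the bound of [B.86] on their exponents. The theorem then comes from a
study of the largest stable submodule of $\E$.

We show that no stable lattice is needed. For \emph{any} matrix $A$, each coordinate
of a solution of $\nabla u=v$ satisfies a scalar equation, which can be solved order
by order in $b$ outside the zeros of one holomorphic function of $t$
(Lemma~\ref{key}). To be sure that these zeros do not accumulate at the origin, we
need $A$ to be holomorphic at $t=0$. We obtain this by completing in $b$ instead of
$f$, which retains the polar curve along with $S$. Local constancy and analytic
continuation follow at once. The stalks of $\hH^n$ are geometric because they embed in
the Brieskorn modules of the transversal singularities.

No result of [B.07] or [B.II] is used. Apart from basic analytic geometry, we need two
classical facts, both also used in [B.07]. One is the formal Poincar\'e lemma, on which
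the definition of $b$ rests. The other is that the Brieskorn module of a single
isolated singularity is geometric.

The statements of Section 2 are variants of known ones. Proposition~\ref{comp} is a
form of [B.II], Theorem 2.1.1; see also [B.08], \S2.2. There it is derived from the
$b$-adic separation and completeness of $\hH^p$, which we replace by a conjugation
with an exponential. Proposition~\ref{rel} is the analogue of [B.II], Theorem 4.2.1 and
Proposition 4.2.8, and the use of $\E$ and $\nabla$ is Barlet's idea. Reduction to a
scalar equation and solution order by order are classical in the theory of singular
perturbations; see [W.85]. Among related works, Barlet and Saito [B-S.07] describe the
convergent Brieskorn modules modulo torsion, using resolution of singularities.
Building on this, Sabbah and Saito [S-S.12] compute the cohomology sheaves of the
twisted de Rham complex after inverting $b$. Inverting $b$ forgets the lattice $\hH^n$
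and kills $\hH^{n+1}$ on $S^*$.

The proof of Theorem~\ref{main} occupies Sections 2 and 3. Section 4 is not needed for
it. It contains a short algebraic proof of $b^{-1}\nabla$-finiteness and two examples.

\section{The twisted de Rham complex.}

\subsection{The setting.}\label{setting}

Choose coordinates $(t,x_1,\dots,x_n)$ such that $f(0,\cdot)$ has an isolated critical
point at the origin. By Bertini's theorem, a generic linear form $t$ will do. Then
$$\Sigma=\{\partial f/\partial x_1=\dots=\partial f/\partial x_n=0\}$$
is a curve containing $S$. Choose a small polydisc $X=D\times B$, where $D$ is a disc
in the $t$-line, such that the projection $\pi:\Sigma\to D$ is finite, satisfies
$\pi^{-1}(0)=\{0\}$, and is an unramified covering over $D^*=D\setminus\{0\}$. We may
assume that $S^*$ is a union of connected components of $\pi^{-1}(D^*)$. These
properties persist when $D$ shrinks. For $\sigma\in\Sigma$, let $f_\sigma$ be the germ
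at $\sigma$ of the restriction of $f$ to $\{t=t(\sigma)\}$. It has an isolated critical
point.

For a sheaf $\mathcal F$, we write $\mathcal F[[b]]$ for the sheaf
$W\mapsto\mathcal F(W)[[b]]$. The \emph{twisted de Rham complex} is
$\Omega_X^\bullet[[b]]$ with the differential
$$\delta=b\,d-df\wedge{}.$$
We denote its cohomology sheaves by $\cT^p$. The operator $a=f+b^2\partial_b$ satisfies
$ab-ba=b^2$ and $a\delta-\delta a=b\delta$, so it acts on $\cT^p$.

\subsection{Reminders.}

\parag{R.1} The formal Poincar\'e lemma of Hartshorne and Sasakura states that
$(\hO^\bullet,d)$ is a resolution of $\C_Y$; see [H.75] and [F.80]. The sheaves $\hO^p$
have no higher cohomology on Stein open sets, by Cartan's Theorem B and the
Mittag-Leffler argument. If $W$ is a small ball centred at a point of $Y$, then
$Y\cap W$ is contractible. Hence $(\hO^\bullet(W),d)$ is exact in positive degrees.

\parag{R.2} Let $g$ be a holomorphic germ on $\C^n$ with an isolated critical point.
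Equip $\Omega^n/dg\wedge d\Omega^{n-2}$ with $a[\omega]=[g\omega]$ and
$b[d\xi]=[dg\wedge\xi]$. Its $b$-adic completion $E(g)$ is an $(a,b)$-module, and
$E(g)/bE(g)=\Omega^n/dg\wedge\Omega^{n-1}$. If the critical value is $0$, then $E(g)$
is geometric. This is the combination of the regularity, monodromy and positivity
theorems; see [Br.70] and [M.74].

An $a$-stable $\C[[b]]$-submodule $F$ of a geometric $(a,b)$-module $E$ is geometric.
Indeed $F^\sharp\subset E^\sharp$ is of finite type, and
$F^\sharp\cap b^kE^\sharp\subset bF^\sharp$ for large $k$. So $F^\sharp/bF^\sharp$ is a
subquotient of $E^\sharp/b^kE^\sharp$. On the latter space the eigenvalues of $b^{-1}a$
are those on $E^\sharp/bE^\sharp$ increased by $0,\dots,k-1$, because
$(b^{-1}a)b=b(b^{-1}a+1)$.

\parag{R.3} Consider complexes of $\C[[b]]$-modules whose terms have the form $M[[b]]$.
A morphism between two of them is a quasi-isomorphism as soon as it is one modulo $b$.
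Indeed, a cocycle $z$ of the cone is then the sum of the coboundary of some $y_0$ and of
$bz_1$, where $z_1$ is again a cocycle. By iteration, $z$ is the coboundary of a series
$\sum b^jy_j$.

\subsection{Completion in $f$ and completion in $b$.}

\begin{prop}\label{comp}
For $p\geq2$ there is an isomorphism $\hH^p\simeq\cT^p/\Ker b$ of sheaves on $Y$ which
commutes with $a$ and $b$. In particular, as a sheaf of vector spaces, $\hH^p$ is
isomorphic to the subsheaf $b\cT^p$ of $\cT^p$.
\end{prop}

\parag{Proof} We work on small balls $W$ centred at a point of $Y$.

First, $\cT^p$ can be computed on $Y$ with $\hO^\bullet$ in place of $\Omega^\bullet$.
By Theorem B, $\hO^\bullet(W)$ is the $f$-adic completion of $\Omega^\bullet(W)$. Both
are without $f$-torsion and they agree modulo $f$, so $f$ acts bijectively on
$Q=\hO^\bullet(W)/\Omega^\bullet(W)$. By the Nullstellensatz, $f^N=\zeta(f)$ for some
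integer $N$ and some holomorphic vector field $\zeta$ on $W$. Contraction with $\zeta$
is a homotopy between $f^N$ and $0$ on $(Q,df\wedge)$, so this complex is acyclic. By
R.3, the inclusion $\Omega^\bullet(W)[[b]]\to\hO^\bullet(W)[[b]]$ is a
quasi-isomorphism for $\delta$.

Next, on $\hO^\bullet(W)[[b]]$ consider the shift
$\tau(\sum_{j\geq0} b^j\omega_j)=\sum_{j\geq0} b^j\omega_{j+1}$ and put
$$d'=\tau\delta=d-df\wedge\tau.$$
The series $e^{\pm f\tau}$ converge $f$-adically in each coefficient. They define
mutually inverse automorphisms, and $d'=e^{f\tau}\,d\,e^{-f\tau}$. By R.1, \emph{the
differential $d'$ is therefore exact in positive degrees}.

A $d$-closed form $\omega\in\hat K^p$ is a $\delta$-cocycle. If $\omega=d\eta$ with
$\eta\in\hat K^{p-1}$, then $b\omega=\delta\eta$. So $[\omega]\mapsto[\omega]$ defines a
morphism $\hH^p\to\cT^p/\Ker b$. It commutes with $a$, and also with $b$ since
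$\delta\xi=b\,d\xi-df\wedge\xi$.

This morphism is surjective. A $\delta$-cocycle $\omega$ of degree $p$ is $d'$-closed,
so
$$\omega=d'(\eta_0+b\eta)=d\eta_0+\delta\eta$$
with $\eta_0$ independent of $b$. Then $d\eta_0$ is a $\delta$-cocycle, which means that
it lies in $\hat K^p$, and it has the same class as $\omega$.

It is injective. Let $\omega=d\xi\in\hat K^p$, and suppose that $b\omega=\delta\eta$ with
$\eta=\sum b^j\eta_j$. Then $df\wedge\eta_0=0$ and $d'(\eta-\xi)=0$. As $p-1\geq1$, we
can write $\eta-\xi=d'\gamma$. The constant term of this equality is
$\eta_0-\xi=d\gamma_0-df\wedge\gamma_1$. Hence
$\omega=d(\eta_0+df\wedge\gamma_1)\in d\hat K^{p-1}$. \fin

\subsection{The relative complex and $\nabla$.}

Let $\Omega_/^\bullet$ be the sheaf of forms not involving $dt$, and let $d_/$ be the
differential in the variables $x$. For $\omega\in\Omega_/^\bullet[[b]]$ we have
\begin{equation}\label{split}
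\delta\omega=\delta_/\omega+dt\wedge\nabla\omega,\qquad
\delta_/=b\,d_/-d_/f\wedge{},\qquad
\nabla=b\,\partial_t-\frac{\partial f}{\partial t}.
\end{equation}
Let $\E$ be the restriction to $\Sigma$ of the $n$-th cohomology sheaf of
$(\Omega_/^\bullet[[b]],\delta_/)$. The operators $\nabla$ and $a=f+b^2\partial_b$ act
on $\E$.

\begin{prop}\label{rel}
The $\cO_D[[b]]$-module $\pi_*\E$ is free of finite rank $m$ on the whole disc $D$. In a
basis, $\nabla=b\,\partial_t+A$, where the matrix $A$ has entries in $\cO(D)[[b]]$. On
$\Sigma$ there is an exact sequence of sheaves of $\C[[b]]$-modules
$$0\longrightarrow\cT^n\longrightarrow\E\overset{\nabla}{\longrightarrow}\E
\longrightarrow\cT^{n+1}\longrightarrow0,$$
in which the map $\cT^n\to\E$ commutes with $a$.
\end{prop}

\parag{Proof} At each $\sigma\in\Sigma$, the functions
$\partial f/\partial x_1,\dots,\partial f/\partial x_n,\ t-t(\sigma)$ have an isolated
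common zero, so they form a regular sequence. Hence the Koszul complex
$(\Omega_/^\bullet,d_/f\wedge)$ has cohomology only in degree $n$, and the coherent sheaf
$\pi_*(\Omega_/^n/d_/f\wedge\Omega_/^{n-1})$ is torsion free. It is therefore free on the
disc $D$. Lift a basis to forms $e_1,\dots,e_m\in\Omega_/^n(X)$.

Let $t_0\in D$. The finite set $\pi^{-1}(t_0)$ has a basis of neighbourhoods
$W=\coprod_\sigma U\times B_\sigma$, where the $B_\sigma$ are disjoint polydiscs and
$U\ni t_0$ is a disc so small that $\pi^{-1}(U)\subset W$. The $e_i$ define a morphism
$$\cO(U)[[b]]^m\longrightarrow(\Omega_/^\bullet(W)[[b]],\delta_/),$$
whose source is placed in degree $n$. It is a quasi-isomorphism modulo $b$ by Theorem B,
hence a quasi-isomorphism by R.3. Passing to the limit over $W$, we see that the $e_i$
form a basis of $\pi_*\E$, and that the relative complex has no other cohomology on
$\Sigma$. The columns of $A$ are the coordinates of the global sections $\nabla e_i$.

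The exact sequence is the cohomology sequence of
$$0\to dt\wedge\Omega_/^{\bullet-1}[[b]]\to\Omega^\bullet[[b]]\to
\Omega_/^\bullet[[b]]\to0,$$
whose connecting map is $\nabla$ by \eqref{split}. \fin

\section{Continuation of solutions along $S^*$.}

\subsection{Reduction to a scalar equation.}

In the following lemma the matrix $A$ is arbitrary.

\begin{lemma}\label{key}
Let $\nabla=b\,\partial_t+A$, where $A$ is an $m\times m$ matrix over $\cO(D)[[b]]$.
\begin{enumerate}
\item There is a nonzero function $c\in\cO(D)$ with the following property. Let
$V\subset U\subset D$ be discs such that $c$ has no zero in $U$, and let
$u\in\cO(V)[[b]]^m$. If $\nabla u$ extends to an element of $\cO(U)[[b]]^m$, so does $u$.
\item If $\nabla u=0$ near $t_0\in D$ and $u(t_0)=0$, then $u=0$ near $t_0$.
\end{enumerate}
\end{lemma}

\parag{Proof} Put $v=\nabla u$. Differentiating $bu'=v-Au$ repeatedly gives
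\begin{equation}\label{der}
b^ku^{(k)}=A_ku+w_k\qquad(k\geq0),
\end{equation}
where $A_0=I$, $w_0=0$, $A_{k+1}=bA_k'-A_kA$ and $w_{k+1}=bw_k'+A_kv$. If $v=0$ and
$u(t_0)=0$, all derivatives of $u$ vanish at $t_0$. This proves the second assertion.

Fix an index $i$. The ring $R=\cO(D)[[b]]$ is an integral domain. The $i$-th rows of
$A_0,\dots,A_m$ are $m+1$ vectors of $R^m$, so they satisfy a nontrivial linear relation,
with coefficients $r_0,\dots,r_m\in R$. Expand the corresponding nonzero operator in
powers of $b$:
$$L=\sum_{k=0}^m r_k\,b^k\partial_t^k=b^s(L_0+bL_1+b^2L_2+\cdots),\qquad L_0\neq0.$$
The $L_j$ are ordinary differential operators with coefficients in $\cO(D)$, and they do
not depend on $u$. Let $c_i$ be the leading coefficient of $L_0$, and put
$c=c_1\cdots c_m$.

Suppose that $v$ extends to $U$. Then so do the $w_k$. By \eqref{der}, $Lu_i$ is the
$i$-th coordinate of $\sum r_kw_k$, so it extends to $U$. Writing
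$u_i=\sum b^j\varphi_j$, this means that each function
$$L_0\varphi_j+L_1\varphi_{j-1}+\dots+L_j\varphi_0$$
extends holomorphically to $U$. If $\varphi_0,\dots,\varphi_{j-1}$ extend, then
$L_0\varphi_j$ extends. The leading coefficient of $L_0$ has no zero in the disc $U$, so
$\varphi_j$ extends by Cauchy's theorem (or by division, if $L_0$ has order zero). The
first assertion follows by induction on $j$. \fin

\subsection{Proof of the theorem.}\label{proof}

Since $\E$ has no $b$-torsion, Propositions \ref{comp} and \ref{rel} give, on $S$,
$$\hH^n\simeq\Ker\nabla\subset\E,\qquad\hH^{n+1}\hookrightarrow\Coker\nabla,$$
and the first map commutes with $a$ and $b$. Apply Lemma~\ref{key} to $\pi_*\E$. The
function $c$ is holomorphic at $0$ and not identically zero, so we can shrink $D$ until
$c$ has no zero in $D^*$.

By a \emph{disc of $S^*$} we mean a sheet of $S^*$ above a disc contained in $D^*$. We
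claim the following.
\begin{quote}
$(*)$\quad Let $V\subset U$ be discs of $S^*$ and let $v\in\Gamma(U,\E)$. Every solution
$u\in\Gamma(V,\E)$ of $\nabla u=v$ extends uniquely to a solution on $U$.
\end{quote}
Indeed, extend $u$ and $v$ by zero on the other sheets of $\Sigma$ above $\pi(V)$ and
$\pi(U)$. They become sections of $\pi_*\E\simeq\cO_D[[b]]^m$, and the lemma provides the
extension. Its uniqueness and the equation on $U$ follow from the identity theorem.

\parag{Local constancy} Take $v=0$ in $(*)$. The restriction
$\Gamma(U,\hH^n)\to\Gamma(V,\hH^n)$ is bijective for all discs $V\subset U$ of $S^*$. So
$\hH^n$ is constant on $U$.

\parag{The stalks are geometric} Let $t_0\in D^*$. For each $\sigma\in\pi^{-1}(t_0)$
consider
$$\rho_\sigma:\E_\sigma\to E(f_\sigma),\qquad
\Big[\sum b^j\omega_j\Big]\mapsto\sum b^j\big[\omega_j|_{t=t_0}\big].$$
This $\C[[b]]$-linear map is well defined by the definition of $b$ on $E(f_\sigma)$. It
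commutes with $a$ because $ab^j=b^ja+jb^{j+1}$. The images of the $e_i$ form a basis of
$\bigoplus_\sigma E(f_\sigma)$, since they do so modulo $b$. In these bases
$\bigoplus_\sigma\rho_\sigma$ is the evaluation $u\mapsto u(t_0)$. By the second
assertion of Lemma~\ref{key}, each $\rho_\sigma$ is injective on $(\Ker\nabla)_\sigma$.

For $\sigma\in S^*$, this identifies $\hH^n_\sigma$ with an $a$-stable
$\C[[b]]$-submodule of $E(f_\sigma)$. As $f(\sigma)=0$, it is a geometric $(a,b)$-module
by R.2.

\parag{Analytic continuation} It is enough to treat the sheaf $\Coker\nabla$. Let $s$ be
a section of it over a connected open subset of $S^*$, and let $Z$ be the open set of
points where the germ of $s$ is zero. We show that $Z$ is closed in the domain of $s$.
Let $\sigma$ be a point of its closure there. On a small disc $U\ni\sigma$, the section
$s$ lifts to some $v\in\Gamma(U,\E)$. On a small disc $V\subset U\cap Z$, the equation
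$\nabla u=v$ has a solution. By $(*)$ it has a solution on $U$, so $\sigma\in Z$. Hence
$s=0$ as soon as $Z$ is nonempty.

This completes the proof of Theorem~\ref{main}. \fin

\section{Complements.}

\subsection{The $b^{-1}\nabla$-finiteness.}

The next statement is the counterpart, for our sheaf $\E$, of [B.07], Theorem 4.1.1. It
also shows that the shrinking of $D$ in \ref{proof} can be omitted. Barlet's argument
gives the explicit value $M=n$, which ours does not. The first step below adapts the
usual proof of the uniqueness of the Kashiwara--Malgrange filtration.

\begin{prop}
Let $X$ be any polydisc as in \ref{setting}. Let $\sigma\in S^*$, and let $\mu$ be the
Milnor number of $f_\sigma$. Near $\sigma$ there are an integer $M$ and sections
$h_1,\dots,h_\mu$ of $\Ker\nabla$ which freely generate an $\cO_{S^*}[[b]]$-module $G$
with $b^M\E\subset G\subset\E$.

Consequently the conclusions of Theorem~\ref{main} hold on $X$. Near $\sigma$, the local
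system $\hH^n$ has rank $\mu$ and $b^M\hH^{n+1}=0$.
\end{prop}

\parag{Proof} Apply Proposition~\ref{rel} to the germ of $f$ at $\sigma$. On a small disc
$U\ni\sigma$ of $S^*$, the sheaf $\E$ has a basis $e_1,\dots,e_\mu$. Put
$E=\Gamma(U,\E)$. As in \ref{proof}, evaluation at $q\in U$ maps $E$ onto the geometric
module $E_q=E(f_q)$ and commutes with $a$ and $b$. From $a\nabla-\nabla a=b\nabla$ it
follows that $\theta=b^{-1}a$ and $\partial=b^{-1}\nabla$ commute on $E[b^{-1}]$.

\parag{Step 1} \emph{There is an $M$ such that $\partial^jE\subset b^{-M}E$ for all $j$.}

For each $q$, choose $N$ with $E_q^\sharp\subset b^{-N}E_q$, and let
$\beta\in\mathbb Q[z]$ be the minimal polynomial of $\theta$ on
$E_q^\sharp/bE_q^\sharp$. There are only countably many possible pairs $(N,\beta)$, so
one pair serves for all $q$ in an uncountable set $T\subset U$. By the identity theorem,
an element of $E[b^{-1}]$ lies in $b^kE$ if its value lies in $b^kE_q$ for all $q\in T$.

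Put $P_k=\beta(\theta)\beta(\theta-1)\cdots\beta(\theta-k+1)$. For $q\in T$ we have
$P_kE_q^\sharp\subset b^kE_q^\sharp$, hence $P_kE\subset b^{k-N}E$. So for $u\in E$,
$$P_{N+j}\,\partial^ju=\partial^jP_{N+j}\,u\in\partial^j(b^jE)\subset E.$$
Let $r\geq0$ be an integer bounding the differences of the roots of $\beta$. For $l>r$
and $q\in T$, the eigenvalues of $\theta$ on $b^{-l}E_q^\sharp/b^{1-l}E_q^\sharp$ are
smaller than every root of $\beta$. So each $P_k$ is injective on
$E_q[b^{-1}]/b^{-r}E_q^\sharp$. The value of $\partial^ju$ at each $q\in T$ therefore
lies in $b^{-r}E_q^\sharp\subset b^{-r-N}E_q$, and we can take $M=r+N$.

\parag{Step 2} Let $\Lambda$ be the submodule of $b^{-M}\E_\sigma$ generated by the germs
$\partial^je_i$. It contains $\E_\sigma$ and is stable under $\partial$. It is finitely
generated, because $b^{-M}\E_\sigma/\E_\sigma$ is of finite type over the noetherian ring
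$\cO_{U,\sigma}$. Let $g$ be a column of generators. After shrinking $U$, we have
$\partial g=Cg$ for a matrix $C$ over $\cO(U)[[b]]$. Solving $\Phi'=-\Phi C$,
$\Phi(\sigma)=I$ order by order in $b$ gives an invertible matrix $\Phi$. The entries of
$b^M\Phi g$ lie in $\Ker\nabla$ and generate $b^M\Lambda\supset b^M\E_\sigma$.

By the second assertion of Lemma~\ref{key}, $(\Ker\nabla)_\sigma$ is free over $\C[[b]]$
of rank at most $\mu$. Let $(h_i)$ be a basis. Near $\sigma$, the module $G$ that it
generates contains $b^M\E$. So there are exactly $\mu$ sections $h_i$, and they form a
basis of $\E[b^{-1}]$.

In this basis $\nabla=b\,\partial_t$. Hence $(*)$ holds near $\sigma$ for $\E[b^{-1}]$,
and then for $\E$ by the identity theorem. The arguments of \ref{proof} use $(*)$ only on
small discs, so they apply. Finally $b^{M+1}\E\subset bG=\nabla G$, so $b^{M+1}$ kills
$\cT^{n+1}$ and $b^M$ kills $\hH^{n+1}$. \fin

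\subsection{Examples.}

\parag{Example 1} For $\nabla=b\,\partial_t+t$, the equation $\nabla u=1$ has the
solution $u=t^{-1}+bt^{-3}+\cdots$ on $D^*$, which does not extend to $D$. So the
function $c$ in Lemma~\ref{key} cannot be dispensed with for a general matrix $A$.

\parag{Example 2} Let $f=y^2+tx^2+x^3$, a Whitney umbrella. The curve $\Sigma$ is the
union of $S=\{x=y=0\}$ and of the polar curve $\{y=2t+3x=0\}$. A basis of $\pi_*\E$ is
$e_1=dx\wedge dy$, $e_2=x\,dx\wedge dy$. In $\E$ we have $[(2tx+3x^2)e_1]=0$ and
$[(2tx^2+3x^3)e_1]=be_1$. These relations give
$$\nabla e_1=\frac{2t}{3}\,e_2,\qquad\nabla e_2=-\frac b3\,e_1-\frac{4t^2}{9}\,e_2.$$
So $u_1e_1+u_2e_2$ lies in $\Ker\nabla$ exactly when $u_2=3u_1'$ and
$$(2t-4t^2\partial_t)\,u_1+9b\,\partial_t^2u_1=0.$$
Although $m=2$, the operator $L_0=2t-4t^2\partial_t$ has order one, and its leading
coefficient vanishes only at $t=0$. The local solutions on $D^*$ are the
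$\C[[b]]$-multiples of
$$u_1=t^{1/2}\Big(1+\frac{3}{16}\,\frac{b}{t^3}+\cdots\Big).$$
Thus $\hH^n$ has rank one on $S^*$, and its monodromy around the origin is $-1$.

\section{References.}

\begin{enumerate}

\item{[B.84]} Barlet, D. \textit{Contribution effective de la monodromie aux
d\'eveloppements asymptotiques}, Ann. Sci. \'Ec. Norm. Sup. 17 (1984), p. 293--315.

\item{[B.86]} Barlet, D. \textit{Monodromie et p\^oles de
$\int_X|f|^{2\lambda}\square$}, Bull. Soc. Math. France 114 (1986), p. 247--269.

\item{[B.II]} Barlet, D. \textit{Sur certaines singularit\'es d'hypersurfaces II},
J. Algebraic Geom. 17 (2008), p. 199--254.

\item{[B.07]} Barlet, D. \textit{Sur les fonctions \`a singularit\'e de dimension 1},
arXiv:0709.0459 (2007).

\item{[B.08]} Barlet, D. \textit{Two finiteness theorem for (a,b)-modules},
arXiv:0801.4320 (2008).

\item{[B-S.07]} Barlet, D. and Saito, M. \textit{Brieskorn modules and Gauss--Manin
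systems for non-isolated hypersurface singularities}, J. Lond. Math. Soc. (2) 76 (2007),
p. 211--224.

\item{[Br.70]} Brieskorn, E. \textit{Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103--161.

\item{[F.80]} Fujiki, A. \textit{On formal analytic Poincar\'e lemma}, Proc. Japan Acad.
56, Ser. A (1980), p. 188 ff.

\item{[H.75]} Hartshorne, R. \textit{On the de Rham cohomology of algebraic varieties},
Publ. Math. IH\'ES 45 (1975), p. 5--99.

\item{[M.74]} Malgrange, B. \textit{Int\'egrales asymptotiques et monodromie},
Ann. Sci. \'Ec. Norm. Sup. 7 (1974), p. 405--430.

\item{[S-S.12]} Sabbah, C. and Saito, M. \textit{Kontsevich's conjecture on an algebraic
formula for vanishing cycles of local systems}, arXiv:1212.0436 (2012).

\item{[W.85]} Wasow, W. \textit{Linear Turning Point Theory}, Applied Mathematical
Sciences 54, Springer (1985).

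\end{enumerate}

\end{document}
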